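\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prope}[thm]{Property}

\begin{document}
\title{\bf The Structure of Graphs with a Given $\gamma$ Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\gamma$ invariant of a graph is the linear coefficient of its vertex-nullity interlace polynomial. Ellis-Monaghan and Sarmiento showed in \cite{ES07} that $\gamma=2$ characterizes bipartite distance hereditary graphs, and Li and Xie settled the cases $\gamma=4$ and $\gamma=6$ in \cite{LX26}. Here we give a structure theorem for every value of $\gamma$. Up to pivots, pendant vertices and false twins, a connected graph with $\gamma>2$ is a subdivision of a graph with a vertex cover of at most $33\log_2(\gamma/2)$ vertices. The logarithmic order is best possible, and the structure in turn determines $\gamma$ to within a fixed power. We prove both results for all even delta-matroids, and hence also for the $\beta$ invariant of a matroid. For graphs with $\gamma\leq k$, we then find the largest possible number of vertices left when the subdivided edges are shortened. This number has order $2^{\sqrt{2\log_2k}}$, and we determine it to within an additive $O(\log k)$.
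\end{abstract}

\section{Introduction}

In \cite{ABS00}, Arratia, Bollob\'as and Sorkin introduced the vertex-nullity interlace polynomial $q_N(G;x)$ of a simple graph. Aigner and van der Holst studied its linear coefficient in \cite{AH04}. Ellis-Monaghan and Sarmiento named this coefficient $\gamma(G)$, and proved in \cite[Theorem 4.22]{ES07} that $\gamma(G)=2$ exactly when $G$ is a bipartite distance hereditary graph with at least two vertices. By Bandelt and Mulder \cite{BM86}, these are the graphs built from $K_2$ by adding pendant vertices and false twins (non-adjacent vertices with the same neighbors).

This parallels the theorem of Brylawski \cite{Bry71} that series-parallel matroids are characterized by the value $1$ of Crapo's $\beta$ invariant \cite{Cra67}. Oxley listed the matroids with $\beta\leq4$ in \cite{Oxl82}, and Lee and Wu bounded $\beta$ for $3$-connected matroids in \cite{LW22}. Even delta-matroids include both settings, and for them $\gamma=2|\beta|$. In that generality the case $\gamma=2$ is treated by Ellis-Monaghan, Goodall, Moffatt, Noble and Vena in \cite{EGMNV22}, and Li and Xie have recently classified the cases $\gamma=4$ and $\gamma=6$ in \cite{LX26}. These classifications proceed one value at a time. Our aim is a description valid for all values at once.

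After collecting the facts we need in Section \ref{prelim}, we prove the main theorem in Section \ref{frames}. It says that a connected graph with no pendant vertices or false twins can be pivoted so that deleting at most $33\log_2(\gamma/2)$ vertices leaves only isolated vertices and paths whose vertices had degree two. For $\gamma=2$ this gives the theorem of Ellis-Monaghan and Sarmiento, and complete graphs show that only the constant can be improved.

In Section \ref{feasible} we prove a converse. Shortening the paths gives a graph $H$, the core, and $\gamma(G)$ agrees to within a fixed power with $q_N(H;1)$ times an explicit polynomial in the path lengths. One consequence is that the $\beta$ invariant of a connected, simple, cosimple matroid in which no triangle meets a triad is at least a fixed positive power of its number of bases.

In Section \ref{size} we determine how large the core of a graph can be. Put $\gamma_r=2\prod_{i=1}^{r-1}(2^i-1)$. If $\gamma_r\leq k<\gamma_{r+1}$, then the largest core of a graph with $\gamma\leq k$ has $2^r+k/\gamma_r+O(\log k)$ vertices. We conclude that for large $n$ the cycle, up to pivots, is the unique prime graph of order $n$ with least $\gamma$ invariant.

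\section{The interlace polynomial and even delta-matroids}\label{prelim}

Graphs are simple, and logarithms are to base $2$. An {\em even delta-matroid} $D$ on a finite set $V$ is a non-empty family of {\em feasible} subsets of $V$ with the following exchange property: if $F_1,F_2$ are feasible and $x\in F_1\Delta F_2$, then there is $y\in F_1\Delta F_2$, $y\neq x$, such that both $F_1\Delta\{x,y\}$ and $F_2\Delta\{x,y\}$ are feasible. This is equivalent to the usual definition by Wenzel \cite{Wen93}. The {\em twist} $D*A$ has feasible sets $F\Delta A$, for $F$ feasible in $D$.

\begin{defi}\rm
A {\em system} is an even delta-matroid $G$ in which $\emptyset$ is feasible. Its {\em vertices} are its elements, its {\em edges} are its feasible sets of size two, and graph terminology refers to the resulting graph. We write $G[W]$ for the system of feasible subsets of $W$, and $G-Z$ for $G[V\setminus Z]$. The {\em pivot} on an edge $uv$ is $G\wedge uv=G*\{u,v\}$. Systems related by a sequence of pivots are {\em equivalent}.
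\end{defi}

Exchange with $\emptyset$ shows that every feasible set $F$ of a system has a perfect matching, and that $G*F$ is reached by pivots inside $F$.

We identify a graph with the system of vertex sets whose adjacency matrices are nonsingular over $\mathbb F_2$ (see Bouchet \cite{Bou88}). Then $G\wedge uv$ is the graph $G^{uv}$ of \cite{ABS00} with the names $u$ and $v$ interchanged. The bases of a matroid also form an even delta-matroid, and twisting by a basis gives a system whose graph is the fundamental graph of that basis.

\begin{prop}\label{pivot}
Let $uv$ be an edge of a system $G$, and let $G'=G\wedge uv$.
\begin{enumerate}
\item[i.] In $G'$ the vertices $u$ and $v$ remain adjacent and exchange their other neighbors.
\item[ii.] For $x,y\notin\{u,v\}$, the pair $xy$ is an edge of $G'$ if $G[\{u,v,x,y\}]$ has exactly one perfect matching, and is not an edge if it has none.
\item[iii.] If $u,v\notin W$ and $v$ has no neighbor in $W$, then $G'[W]=G[W]$.
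\end{enumerate}
In particular, a vertex adjacent to neither $u$ nor $v$ keeps its neighborhood, and pivots preserve the vertex sets of components.
\end{prop}
\begin{proof}
These facts are standard, and part i is immediate. By exchange, it cannot happen that exactly one of the four complementary pairs of even subsets of $\{u,v,x,y\}$ consists of two feasible sets. This gives ii. For iii, let $S\subseteq W$. If $S\cup\{u,v\}$ is feasible, exchange with $\emptyset$ at $v$ shows that $S$ is feasible. If $S$ is feasible, exchange with $\{u,v\}$ at $u$ shows that $S\cup\{u,v\}$ is feasible.
\end{proof}

Thus we may call $D$ {\em connected} when its twists by feasible sets are. Following Brijder and Hoogeboom \cite{BH14}, with the variable shifted by one, let
$$q_N(D;x)=\sum_{A\subseteq V}(x-1)^{\min\{|A\Delta F|\,:\,F\text{ feasible}\}},$$
and let $\gamma(D)$ be the coefficient of $x$. For graphs these are the usual $q_N$ and $\gamma$. The polynomial is invariant under twists, and $q_N(D;1)$ counts the feasible sets.

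We use the following known facts (see \cite{BH14}, \cite[Section 4]{EGMNV22} and \cite[Section 3]{LX26}). The coefficients of $q_N$ are non-negative. If $|V|=1$ then $\gamma=1$. If $|V|\geq2$ then $\gamma$ is even, it is positive exactly when $D$ is connected, and it equals $2\beta(D)$ when $D$ is a matroid. Finally, for each edge $uv$ of a system,
\begin{equation}\label{rec}
\gamma(G)=\gamma(G-v)+\gamma((G\wedge uv)-v).
\end{equation}

\begin{prope}\label{mono}
If $G$ is connected, then $\gamma(G[W])\leq\gamma(G)$ for all $W\neq\emptyset$.
\end{prope}
\begin{proof}
We may assume $G[W]$ is connected. Add the other vertices one at a time, keeping the system connected, and apply (\ref{rec}).
\end{proof}

\begin{prope}\label{pend}
If $v$ is pendant in $G$ and $|V|\geq3$, then $\gamma(G)=\gamma(G-v)$.
\end{prope}
\begin{proof}
The neighbor $u$ of $v$ is isolated in $(G\wedge uv)-v$.
\end{proof}

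\begin{defi}\rm
For a connected system $G$ with at least two vertices, let $t(G)=\log(\gamma(G)/2)$. Such a system is {\em reduced} if no equivalent system has a pendant vertex.
\end{defi}

By pivoting and deleting pendant vertices, we can bring any connected system with at least two vertices to $K_2$ or to a reduced system, without changing $\gamma$. For graphs, pivots preserve the property of having a pendant vertex or a pair of false twins, and a pivot at one false twin makes the other pendant (see \cite[Proposition 4.10]{ES07}). So a connected graph on at least two vertices is reduced exactly when it has neither.

\section{Frames and the $\gamma$ invariant}\label{frames}

\begin{defi}\rm
A {\em thread} of $G$ is the interior of a path whose interior vertices all have degree two in $G$. A {\em frame} is a set $X$ of vertices such that each component of $G-X$ is a single vertex or a thread of $G$, and at most $|X|$ components have more than one vertex. A {\em stem} is the neighbor of a pendant vertex.
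\end{defi}

We find a small frame in two stages. We first remove vertices for as long as each removal halves $\gamma$, and what remains has many cut vertices. We then show that the removed vertices would make $\gamma$ large if this remainder had many stems. The first stage is related to Traldi's comparison in \cite{Tra10} of $\gamma$ with the size of a computation tree.

\begin{prop}\label{halve}
Every connected system with at least two vertices is equivalent to a system $G$ with a set $Z$ of at most $t(G)$ vertices such that $F=G-Z$ is either $K_2$, or is connected, has at least three vertices, and satisfies the following.
\begin{enumerate}
\item[a.] Every edge of $F$ contains a cut vertex of $F$.
\item[b.] If a block of $F$ contains exactly two cut vertices and is not a single edge, then both are stems of $F$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider all $G$ in the equivalence class and all $Z$ such that $F=G-Z$ is connected, has at least two vertices, and satisfies $\gamma(F)\leq2^{-|Z|}\gamma(G)$. The empty set qualifies, and $\gamma(F)\geq2$ gives $|Z|\leq t(G)$. Maximize first $|Z|$, then the number of cut vertices of $F$, and then the number of stems of $F$. Assume $F\neq K_2$.

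If $uv$ is an edge of $F$, then $v$ is a cut vertex of $F$ or of $F\wedge uv$. Otherwise both $F-v$ and $(F\wedge uv)-v$ are connected, one of them has $\gamma\leq\gamma(F)/2$ by (\ref{rec}), and we could add $v$ to $Z$. Also, a cut vertex $w\notin\{u,v\}$ of $F$ remains one in $F\wedge uv$, since $(F\wedge uv)-w=(F-w)\wedge uv$. Hence pivoting on an edge with no cut vertex would increase the number of cut vertices. This proves a.

Now let a block have exactly two cut vertices $c,d$ and some other vertex $w$. By a, each of its vertices other than $c,d$ has neighborhood $\{c,d\}$ in $F$. Let $F'=F\wedge cw$, so that $w$ is a cut vertex of $F'$. By Proposition \ref{pivot}, the neighbors of $c$ in $F'$ are $w$ and $d$, and adjacencies avoiding $c,d,w$ are unchanged.

A vertex outside the block is adjacent in $F$ to at most one of $c,d$. If it is adjacent to one of them, then it is adjacent to $d$ in $F'$, by Proposition \ref{pivot}.ii. So the component of $F'-w$ containing $d$ contains $c$ and all vertices outside the block. Since $F'-w$ is disconnected, some other vertex of the block is not adjacent to $d$ in $F'$, and it is then pendant on $w$. Thus $w$ is both a cut vertex and a stem of $F'$. Every cut vertex and every stem of $F$, except possibly $c$, remains one in $F'$. By maximality $c$ is a stem of $F$, and by symmetry so is $d$.
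\end{proof}

\begin{prop}\label{stems}
Let $G$ be a connected system, let $F=G[W]$ be connected with $|W|\geq3$, and let $Z\subseteq V\setminus W$. Suppose $F$ has $m$ pendant vertices with distinct stems, and each of these pendant vertices has a neighbor in $Z$. Then $m\leq2t(G)+2|Z|$.
\end{prop}
\begin{proof}
We may assume $m\geq2$. Let $A$ be the set of these stems. For $a\in A$, let $a'$ be the given pendant vertex and let $z(a)\in Z$ be a neighbor of $a'$. As $F$ is connected, there is a tree $\mathcal T$ on $A$ such that the ends of each edge $ab$ of $\mathcal T$ are joined by a path $P_{ab}$ in $F$ with no interior vertex in $A$.

Mark at most $|Z|-1$ edges of $\mathcal T$ that form a spanning tree once stems with the same value of $z$ are identified. Let $Y$ consist of the vertices in the larger color class of $\mathcal T$ that lie on no marked edge, so $|Y|\geq m/2-|Z|$. Let $R$ consist of all the vertices $z(a)$, the interiors of all the paths $P_{ab}$, and the vertices $a,a'$ for $a\in A\setminus Y$.

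Let $\Gamma$ be the graph formed by the edges of $F$ and the edges $a'z(a)$. Each $P_{ab}$ has an end outside $Y$, so every vertex of $R$ is joined in $\Gamma[R]$ to some $z(a)$. The paths of the marked edges link the vertices $z(a)$ to each other. Hence $\Gamma[R]$ is connected. Moreover, for $y\in Y$, both $y$ and $y'$ are adjacent in $\Gamma$ to vertices of $R$.

Now pivot on $yy'$ for some $y\in Y$. By Proposition \ref{pivot}, the only effect on the graph of $F$ is to interchange $y$ and $y'$. The edge $y'z(y)$ becomes $yz(y)$. The other edges $a'z(a)$ survive, since $a'$ is adjacent to neither $y$ nor $y'$. So the new graph contains $\Gamma$ with $y$ and $y'$ interchanged, and we may repeat the argument. After pivoting on any set of the edges $yy'$, therefore, $R$ is connected and both ends of each edge $yy'$ have neighbors in $R$.

Restrict $G$ to $R$ and the ends of these edges, and call the result $K$. By (\ref{rec}) and Property \ref{mono},
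$$\gamma(K)\geq\gamma(K-y-y')+\gamma((K\wedge yy')-y-y').$$
Both systems on the right have the property just established, with $Y\setminus\{y\}$ in place of $Y$. Since $|R|\geq2$, induction gives $\gamma(G)\geq\gamma(K)\geq2^{|Y|+1}$. Thus $t(G)\geq m/2-|Z|$.
\end{proof}

These two propositions give the main theorem.

\begin{thm}\label{main}
Every reduced system $G$ is equivalent to a system with a frame of at most $33\,t(G)$ vertices.
\end{thm}
\begin{proof}
Take $G$, $Z$ and $F$ as in Proposition \ref{halve}, and write $t=t(G)$. As $G$ is reduced, every pendant vertex of $F$ has a neighbor in $Z$. If $F=K_2$, then $1\leq|Z|\leq t$ and $V$ itself is a small enough frame. Otherwise, by a, $F$ has a cut vertex and every end block is a pendant edge. Let $m$ be the number of stems of $F$.

Let $\mathcal T$ be the tree of blocks and cut vertices of $F$, with the end blocks removed. Its leaves are stems. So it has fewer than $m$ nodes of degree at least three, and their degrees sum to less than $3m$. Call a cut vertex {\em ordinary} if it is not a stem, and it and its neighbors in $\mathcal T$ all have degree two in $\mathcal T$. The set $X_0$ of the other cut vertices has size at most $4m$.

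By b, an ordinary vertex lies on exactly two edges of $F$, and both are bridges leading to cut vertices. The stems and the nodes of degree at least three divide $\mathcal T$ into fewer than $2m$ paths, and the ordinary vertices on each are consecutive. Hence the ordinary vertices induce fewer than $2m$ disjoint paths in $F$.

Let $U$ be the set of ordinary vertices with a neighbor in $Z$. Along each of these paths, select the second, fifth, eighth, \dots\ vertex of $U$, but never the last. If $s$ vertices are selected in all, then $|U|\leq3s+4m$. Each selected vertex $u$ has two ordinary neighbors $a,v$ in $F$, and the triples $\{a,u,v\}$ are disjoint.

To bound $s$, take these triples in turn. Let $b$ be the other neighbor of $v$ in the current $F$, pivot on $uv$, and discard $u$ from $F$. By Proposition \ref{pivot}, this replaces the path $auvb$ in $F$ by an edge $ab$ and a vertex $v$ pendant on $a$, and $v$ now has a neighbor in $Z$. The other selected vertices, and the pendant vertices already present, are adjacent to neither $u$ nor $v$, so they keep their neighbors. We end with a connected induced subsystem of a system equivalent to $G$. It has $m+s$ pendant vertices with distinct stems, and each of these pendant vertices has a neighbor in $Z$. Proposition \ref{stems} gives $m+s\leq4t$.

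Returning to the original $G$ and $F$, let $X=Z\cup X_0\cup U$. Then
$$|X|\leq t+8m+3s\leq33t.$$
A vertex of $F$ that is not a cut vertex has all its neighbors in $Z\cup X_0$, so it is isolated in $G-X$. The remaining vertices of $G-X$ are ordinary and have degree two in $G$. They form the interiors of paths with ends in $X$. These paths consist of bridges of $F$, so they form a subdivided forest on $X$, and there are fewer than $|X|$ of them. Thus $X$ is a frame.
\end{proof}

\begin{cor}\label{graphs}
Every connected graph $G$ with at least two vertices is constructed by adding pendant vertices and false twins, starting either from $K_2$ or from a graph equivalent to a subdivision of a graph with a non-empty vertex cover of at most $33\log(\gamma(G)/2)$ vertices.
\end{cor}
\begin{proof}
Delete pendant vertices and false twins until $K_2$ or a reduced graph remains. In the second case apply Theorem \ref{main}, and replace each thread by a single vertex. The frame becomes a vertex cover.
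\end{proof}

When $\gamma(G)=2$ only $K_2$ is possible, so $G$ is bipartite distance hereditary, as in \cite{ES07}. The order of the bound cannot be lowered. For $n\geq4$, the graph $K_n$ is reduced and is fixed by all pivots. It has $t=n-2$, and each of its frames has at least $n-1$ vertices.

\section{Relation of the $\gamma$ invariant to the number of feasible sets}\label{feasible}

We next recover $\gamma$ from this structure. Let $P$ be a thread with at least three vertices, beginning $u,v,b$, and let $a$ be the other neighbor of $u$. To {\em shorten} $P$ is to pass to $G'=(G\wedge uv)-u-v$. This replaces the path $auvb$ by an edge $ab$, and it leaves $G-P$ unchanged by Proposition \ref{pivot}.iii. Removing pendant vertices from both terms of (\ref{rec}) gives
\begin{equation}\label{short}
\gamma(G)=\gamma(G-P)+\gamma(G').
\end{equation}

\begin{defi}\label{core}\rm
Let $G$ be reduced, and pivoted so as to have a frame $X$ with $|X|\leq33\,t(G)$. Let $P_1,\dots,P_p$ be the components of $G-X$ with at least three vertices. Shortening each $P_i$ exactly $m_i=\lfloor(|P_i|-1)/2\rfloor$ times gives a {\em core} $H$ of $G$. For $J\subseteq\{1,\dots,p\}$, let $H_J$ be obtained from $H$ by deleting what remains of the $P_i$ with $i\in J$. Put
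$$\Lambda=\sum_{J:\ H_J\text{ connected}}\ \prod_{i\in J}m_i.$$
\end{defi}

Repeated use of (\ref{short}) gives the exact formula
\begin{equation}\label{sum}
\gamma(G)=\sum_J\gamma(H_J)\prod_{i\in J}m_i.
\end{equation}

To estimate $\gamma(H)$ we use a matroid. The largest feasible sets of $D$ are the bases of its {\em upper matroid} $M=M(D)$ (see Bouchet \cite{Bou89}). Every feasible set lies in a basis, as exchange with a basis meeting it in the most elements shows.

If $B$ is a basis, then $B$ is a vertex cover of $D*B$, and each $e\notin B$ forms its fundamental circuit with its neighbors. Conversely, a vertex cover $B$ of a system $G$ is a basis of $M(G*B)$, because feasible sets of $G$ have perfect matchings. It follows that
\begin{equation}\label{restr}
M\big((D*B)[W]*(B\cap W)\big)=M|W\quad\text{whenever $B\cap W$ spans $W$ in $M$.}
\end{equation}

If $e$ is neither a loop nor a coloop of $M$, let $D\backslash e$ consist of the feasible sets avoiding $e$, and let $D/e$ consist of those containing $e$, with $e$ removed. Their upper matroids are $M\backslash e$ and $M/e$, and (\ref{rec}) reads
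\begin{equation}\label{dc}
\gamma(D)=\gamma(D\backslash e)+\gamma(D/e).
\end{equation}
We call such an $e$ {\em flexible} if both $D\backslash e$ and $D/e$ are connected.

If $D$ is connected and $M$ has positive rank, then $M$ has no loops. An element parallel to a member of $B$ is pendant in $D*B$. So we may simplify $M$ while keeping $D$ connected and not increasing $\gamma$. For the same reason, every twist of a reduced system has a simple upper matroid.

\begin{prop}\label{flex}
If $D$ is connected and $M(D)$ is simple of rank $r$, then all but at most $3r$ elements are flexible.
\end{prop}
\begin{proof}
A basis $B$ is a vertex cover of the connected system $D*B$, so adding fewer than $r$ vertices to $B$ gives a connected set. If $e$ lies outside this set, then $e$ is not a coloop and $D\backslash e$ is connected.

Let $C(D)$ be the set of elements $e$ that are cut vertices of $D*B$ for a basis $B$ containing $e$. The choice of $B$ is immaterial, since the systems $(D*B)-e$ are all twists of $D/e$. It suffices to show, by induction on $r$, that $|C(D)|\leq\max(r-2,0)$.

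Take $e\in C(D)$ and a basis $B$ containing $e$, and let $G=D*B$. Write $V=V_1\cup V_2$, where $V_1\cap V_2=\{e\}$, each $G[V_i]$ is connected with at least two vertices, and every edge lies within $V_1$ or $V_2$. By (\ref{restr}), $D_i=G[V_i]*(B\cap V_i)$ has upper matroid $M|V_i$. This is simple, so its rank $r_i$ is at least $2$, and $r_1+r_2=r+1$.

Let $f\in C(D)\setminus\{e\}$, say with $f\in V_1$. Replace $B\cap V_1$ by a basis of $M|V_1$ containing $e$ and $f$. This amounts to pivots inside $V_1\setminus\{e\}$, which do not change the neighborhoods of vertices in $V_2\setminus\{e\}$. Now $f$ is a cut vertex of the whole system, and hence of its restriction to $V_1$. So $f\in C(D_1)$. Therefore $|C(D)|\leq1+(r_1-2)+(r_2-2)=r-2$.
\end{proof}

In the next proof, the hyperplane inequality is of the kind given by Greene \cite{Gre75}, and averaging activities over random orders is a method used by Beke, Cs\'aji, Csikv\'ari and Pituk \cite{BCCP24}.

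\begin{prop}\label{count}
If $D$ is connected and $M=M(D)$ is simple of rank $r$, then $q_N(D;1)\leq2^{7r}\gamma(D)^2$.
\end{prop}
\begin{proof}
Let $\mu(M)$ be the value of the Tutte polynomial at $(1,0)$. For any order on $V$, it counts the bases $B$ such that no $e\notin B$ is least in its fundamental circuit. It obeys deletion and contraction, and is unchanged by removing parallel elements or coloops.

First, $\mu(M)\leq8^r\gamma(D)$. This is clear if $|V|\leq3r$. Otherwise, apply (\ref{dc}) at a flexible element, simplify the contraction, and use induction.

Next, if $L$ is a hyperplane, then $\mu(M)\geq|V\setminus L|\,\mu(M|L)$. Indeed, delete the elements outside $L$ one at a time. Each contraction that arises is loopless and has $M|L$ as a spanning restriction, so it contributes at least $\mu(M|L)$. The last element is a coloop, and the matroid left at that point contributes $\mu(M|L)$.

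Given a basis $\{b_1,\dots,b_r\}$, let $E_i$ be the set of elements spanned by $b_1,\dots,b_i$ but not by $b_1,\dots,b_{i-1}$. Iterating the last inequality gives $\prod|E_i|\leq\mu(M)$. The basis is counted by $\mu(M)$ whenever each $b_i$ is least in $E_i$. In a random order this has probability $1/\prod|E_i|\geq1/\mu(M)$. So $M$ has at most $\mu(M)^2$ bases, and each contains at most $2^r$ feasible sets.
\end{proof}

\begin{thm}\label{converse}
With the notation of Definition \ref{core},
$$\gamma(G)\leq\Lambda\,q_N(H;1)\leq\gamma(G)^{700}.$$
\end{thm}
\begin{proof}
If $H_J$ is connected, then $2\leq\gamma(H_J)\leq\gamma(H)\leq q_N(H;1)$. So (\ref{sum}) gives the first inequality, together with $\Lambda\leq\gamma(G)$ and $\gamma(H)\leq\gamma(G)$.

Let $I$ be the set of isolated vertices of $G-X$. Then $B=V(H)\setminus I$ is a vertex cover of $H$, and $|B|\leq3|X|\leq99\,t(G)$. We claim that $M(H*B)$ is simple. Let $G'$ be obtained from $G$ by making the shortening pivots without deleting any vertices. The vertices of $I$ keep their neighborhoods, so $V\setminus I$ is a vertex cover of $G'$. The matroid $M(G'*(V\setminus I))$ is simple because $G'$ is reduced. The vertices of the $P_i$ have no neighbors in $I$, so they are coloops. Removing some of these coloops gives $M(H*B)$, which proves the claim.

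By Proposition \ref{count}, $q_N(H;1)\leq2^{693\,t(G)}\gamma(G)^2\leq\gamma(G)^{695}$.
\end{proof}

\begin{cor}
Let $G$ be reduced, and suppose no equivalent system has two adjacent vertices of degree two. Then $q_N(G;1)\leq\gamma(G)^{233}$. In particular, a non-empty connected, simple, cosimple matroid $M$ in which no triangle meets a triad has at most $(2\beta(M))^{233}$ bases.
\end{cor}
\begin{proof}
The frame of Theorem \ref{main} is now a vertex cover, so Proposition \ref{count} applies with $r\leq33\,t(G)$. In a fundamental graph of a matroid, a pendant vertex gives a parallel or series pair, and adjacent vertices of degree two give a triangle meeting a triad.
\end{proof}

Some such hypothesis is needed. By (\ref{short}), $\gamma(C_n)$ is $n-2$ for even $n$ and $n+1$ for odd $n$, whereas $q_N(C_n;1)$ grows exponentially.

\section{Projective geometries and the size of a core}\label{size}

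We now specialize to graphs. If $B$ is a vertex cover of a graph $H$, then $M(H*B)$ is the binary matroid whose fundamental graph consists of the edges with exactly one end in $B$. So we need to know how many points a binary upper matroid of small rank can have.

Recall that $\gamma_r=2\prod_{i=1}^{r-1}(2^i-1)$. For $r\geq2$ and $1\leq s\leq2^r$, let $M_{r,s}$ consist of a hyperplane of $PG(r,2)$ and $s$ further points. Contracting any one of these $s$ points and simplifying gives $PG(r-1,2)$, and $M_{r,1}$ has a coloop. Starting from $\gamma(PG(1,2))=2$, equation (\ref{dc}) and induction give
\begin{equation}\label{pg}
\gamma(PG(r-1,2))=\gamma_r,\qquad\gamma(M_{r,s})=(s-1)\gamma_r.
\end{equation}

In what follows $r$ is large, $\rho=99r^2$, and $d$ is an integer with $d=r+O(1)$. We regard a simple binary matroid as a set $S$ of non-zero vectors in a large vector space over $\mathbb F_2$. For a subspace $Y$ disjoint from $S$, we write $S/Y$ for the image of $S$ in the quotient by $Y$.

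\begin{defi}\rm
Let $g(S)$ be the least value of $\gamma(D)$ over the connected even delta-matroids $D$ for which $M(D)$ has rank at most $\rho$ and has a restriction isomorphic to $S$. If there is none, let $g(S)=\infty$.
\end{defi}

Clearly $g$ does not increase on passing to a subset.

\begin{prop}\label{g}
The function $g$ has the following properties.
\begin{enumerate}
\item[i.] If $T\subseteq S$ and $|T|>3\rho$, then $g(S)\geq(|T|-3\rho)\,g((S\setminus T)/\langle e\rangle)$ for some $e\in T$. In particular, if $T=S\setminus U$ for a subspace $U$, then $g(S)\geq(|T|-3\rho)\,g(S\cap U)$.
\item[ii.] If $S$ lies in a subspace of dimension $d+1$, then $g(S)\geq(|S|-2^d)\gamma_d$.
\item[iii.] If $|S|\geq\frac54\,2^d$, then $g(S)\geq(5/4)^{d-o(r)}\gamma_d$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D$ attain $g(S)$, with $M(D)$ simple. While more than $3\rho$ elements of $T$ remain, one of them is flexible by Proposition \ref{flex}. Apply (\ref{dc}) at this element $e$, and continue with the deletion. Each contraction is connected, and its upper matroid contains $(S\setminus T)/\langle e\rangle$. This proves i.

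For ii, note that $\gamma(D')\geq\gamma(M(D'))$ for every even delta-matroid $D'$. This follows by induction from (\ref{dc}), since a matroid with only loops and coloops has $\gamma=0$ unless it has a single element. With (\ref{restr}) and Property \ref{mono}, it shows that $\gamma$ of a connected even delta-matroid is at least $\gamma$ of each restriction of its upper matroid. So $g(S)\geq\gamma(S)$. We may assume $|S|>2^d$, so that $S$ spans $PG(d,2)$. Add the missing points one at a time. Each increases $\gamma$ by at most $\gamma_d$, as its contraction simplifies to a restriction of $PG(d-1,2)$. Hence
$$\gamma(S)\geq\gamma_{d+1}-(2^{d+1}-1-|S|)\gamma_d=(|S|-2^d)\gamma_d.$$

For iii, we may assume $|S|=\frac54\,2^d$. For a random linear functional $\phi$, the square of $\sum_{e\in S}(-1)^{\phi(e)}$ has mean $|S|$. So some subspace contains half of $S$, to within $\sqrt{|S|}$ points. Pass to this half, and repeat for $d-\lceil4\log r\rceil$ steps in all. Each step has relative error $O(r^{-2})$. By i, step $j$ contributes a factor $(1+O(1/r))\frac54\,2^{d-j}$. The product of these factors is at least $(5/4)^d\,2^{-O(\log^2r)}\gamma_d$.
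\end{proof}

The next proposition says that a set far from every subspace of dimension $d$ keeps many of its points under contraction. Its first step is a standard argument on symmetry sets in additive combinatorics (see Tao and Vu \cite{TV06}).

\begin{prop}\label{grow}
For each $\varepsilon>0$ there is $c>0$ such that the following holds for large $r$. Suppose $|S|\geq2^d/3$, and every subspace of dimension $d$ misses at least $\varepsilon2^d$ points of $S$. Then there are $0\leq j\leq200$ and $S'$ with
$$|S'|\geq\tfrac54\,2^{d-j}\qquad\text{and}\qquad g(S)/\gamma_d\geq c\,g(S')/\gamma_{d-j}.$$
\end{prop}
\begin{proof}
We may assume $\varepsilon\leq1/12$. Let $A$ be a non-empty set of at most $\frac32\,2^d$ vectors, and say that $e$ {\em expands} $A$ if $|A\cup(A+e)|\geq1.01|A|$. We claim that at least $\varepsilon2^d$ points of $S$ expand $A$.

Suppose not, and let $Q$ consist of $0$ and the points of $S$ that do not expand $A$. Then $|Q|\geq2^d/4$. Write $nQ$ for the set of sums of $n$ members of $Q$. Every $x\in22Q$ satisfies $|A\cap(A+x)|\geq0.78|A|$. Since $\sum_x|A\cap(A+x)|=|A|^2$, we get $|22Q|<2^{d+1}$. If $21Q\neq20Q$, there are $x_0,\dots,x_7$ such that $x_i$ is a sum of $3i$, but no fewer, members of $Q$. The eight sets $x_i+Q$ are then disjoint subsets of $22Q$, which is impossible. So $20Q$ is a subspace of dimension at most $d$ missing fewer than $\varepsilon2^d$ points of $S$. This contradiction proves the claim.

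Fix $\delta>0$ sufficiently small in terms of $\varepsilon$. We construct subspaces $Y_j$ of dimension $j$ and sets $S_j\subseteq S\setminus Y_j$ with $|S\setminus S_j|\leq2^j\lceil\delta2^d\rceil$, starting from $Y_0=\{0\}$ and $S_0=S$. Suppose $j<200$ and $|S+Y_j|\leq\frac32\,2^d$. By the claim, we can choose $\lceil\delta2^d\rceil$ points of $S_j$ that expand $S+Y_j$. Let $T$ be their image in $S_j/Y_j$, and let $S_{j+1}$ consist of the points of $S_j$ whose images lie outside $T$. By Proposition \ref{g}.i, one of the chosen points $e$ satisfies
$$g(S_j/Y_j)\geq(\delta2^{d-j}-3\rho)\,g(S_{j+1}/Y_{j+1}),\quad\text{where }Y_{j+1}=Y_j+\langle e\rangle.$$

Each step multiplies $|S+Y_j|$ by at least $1.01$, so $|S+Y_j|>\frac32\,2^d$ for some $j\leq200$. Then
$$|S_j+Y_j|\geq\tfrac32\,2^d-4^j\lceil\delta2^d\rceil\geq\tfrac54\,2^d.$$
Take $S'=S_j/Y_j$. Multiplying the inequalities gives $g(S)\geq c\,2^{dj}g(S')$, and $\gamma_d\leq2^{dj}\gamma_{d-j}$.
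\end{proof}

\begin{cor}\label{stable}
The following hold for large $r$.
\begin{enumerate}
\item[i.] If $|S|\geq2^d/3$ and $g(S)\leq\gamma_d$, then all but $o(2^d)$ points of $S$ lie in a subspace of dimension $d$.
\item[ii.] If $|S|\geq\frac54\,2^d$, then $g(S)\geq2^{d-3}\gamma_d$.
\end{enumerate}
\end{cor}
\begin{proof}
Part i follows from Propositions \ref{grow} and \ref{g}.iii. For ii, we may assume $g(S)\leq\gamma_{d+1}$. By i, some subspace of dimension $d+1$ then contains at least $\frac98\,2^d$ points of $S$, and Proposition \ref{g}.ii applies.
\end{proof}

\begin{thm}\label{order}
Let $\gamma_r\leq k<\gamma_{r+1}$. Every core of a reduced graph with $\gamma\leq k$ has at most
$$2^r+k/\gamma_r+O(\log k)$$
vertices. For $r\geq3$, there is a reduced graph with $\gamma\leq k$ all of whose cores have at least $2^r+k/\gamma_r-4$ vertices.
\end{thm}
\begin{proof}
Let $H$ be a core, and let $S=M(H*B)$ as in the proof of Theorem \ref{converse}. This is a simple binary matroid of rank at most $99\log k\leq\rho$, so $g(S)\leq k$. As $|S|<2^\rho$, we may assume that $r$ is large. We may also assume $|S|\geq2^r$. Since $\rho=O(\log k)$, it suffices to show that $|S|\leq2^r+k/\gamma_r+3\rho+1$.

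Suppose first that some subspace $U$ of dimension $r+1$ contains $2^r+a$ points of $S$, with $a\geq1$. Write $|S\setminus U|=3\rho+b$. Proposition \ref{g} gives $k/\gamma_r\geq a\max(b,1)\geq a+b-1$, as required.

Suppose next that some subspace $U$ of dimension $r$ misses fewer than $2^{r-3}$ points of $S$. Write $|S\cap U|=2^r-1-a$ and $|S\setminus U|=3\rho+b$, where we may assume $b>0$. Proposition \ref{g} gives $k\geq b(\gamma_r-a\gamma_{r-1})$. As $b<2^{r-3}$,
$$k/\gamma_r\geq b-\frac{ab}{2^{r-1}-1}\geq b-a,$$
which again suffices.

In the remaining case, Corollary \ref{stable}.i with $d=r+1$ gives $|S|\leq2^r+o(2^r)$. On the other hand, Proposition \ref{grow} applies with $d=r$ and $\varepsilon=1/8$. Using Corollary \ref{stable}.ii for the resulting set $S'$, we get $k/\gamma_r\geq c\,2^{r-203}$ for an absolute constant $c>0$. So $|S|\leq2^r+k/\gamma_r$.

For the second statement, let $s=\lfloor k/\gamma_r\rfloor+1$. Take a fundamental graph of $M_{r,s}$ if $s\geq4$, and of $PG(r-1,2)$ otherwise. By (\ref{pg}) it has $\gamma\leq k$, and it has enough vertices. The matroid is simple and its cocircuits have at least four elements. So the graph is reduced, and every edge of every equivalent graph has an end of degree at least three. There is then no thread to shorten.
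\end{proof}

Since $\log\gamma_r=\binom r2+O(1)$, the maximum in Theorem \ref{order} has order $2^{\sqrt{2\log k}}$.

A connected graph on at least five vertices is {\em prime} if its vertices cannot be divided into two sets, each of size at least two, so that the edges between them form a complete bipartite graph. Pivots preserve primeness, and a prime graph is reduced and has no cut vertex. For bounds on $3$-connected matroids analogous to the next corollary, see \cite{LW22}.

\begin{cor}
If $G$ is a prime graph of order $n$ that is not equivalent to $C_n$, then $\gamma(G)\geq(2-o(1))n$. Hence, for large $n$, the prime graphs of order $n$ with least $\gamma$ are exactly those equivalent to $C_n$.
\end{cor}
\begin{proof}
Let $P$ be a thread of a prime graph $G$, attached at $a$ and $b$. Then $K=G-P$ is connected. We first show, by induction on the order of $K$, that if $\gamma(K)=2$ then $G$ is equivalent to a cycle. If $K$ has at most three vertices, it is a path with ends $a,b$. Otherwise it has a pendant vertex or a pair of false twins, by Corollary \ref{graphs}. By primeness, such a pair contains exactly one of $a,b$, say it is $\{a,w\}$. Pivoting on an edge $wx$ with $x\neq b$ then keeps the thread and makes $a$ pendant in $K$. A pendant vertex of $K$ must be $a$ or $b$, say $a$, and its neighbor in $K$ is not $b$, since $b$ is not a cut vertex of $G$. So $P\cup\{a\}$ is a thread, and induction applies.

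Thus, if $G$ is not equivalent to a cycle, each thread $P_i$ of Definition \ref{core} has $\gamma(G-P_i)\geq4$. Expanding $\gamma(G-P_i)$ as in (\ref{sum}), we see that either $\gamma(H_{\{i\}})\geq4$, or $\gamma(H_{\{i\}})=2$ and some $H_{\{i,j\}}$ with $j\neq i$ is connected. As $2m_im_j\geq(2m_i-1)+(2m_j-1)$, equation (\ref{sum}) gives
$$\gamma(G)\geq\sum_i(4m_i-1)=2(n-|V(H)|)-p.$$
Both $|V(H)|$ and $p$ are $O(2^{\sqrt{2\log\gamma(G)}})$, and $\gamma(C_n)\leq n+1$.
\end{proof}

We have not optimized the constants $33$ and $700$, and their best values remain open. It would also be interesting to remove the error term in Theorem \ref{order}, and to find its analogue for delta-matroids representable over other finite fields.

\end{document}
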